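\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y^N}
\newcommand{\cZ}{\mathcal Z^N}
\newcommand{\cR}{\mathcal R^N}
\newcommand{\gen}{\mathscr L_N}
\newcommand{\sym}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Stationary fluctuations of the FEP: a short proof]{A short proof of the
stationary fluctuations for the facilitated exclusion process}
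\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Erignoux and Zhao on the stationary
density fluctuations of the one-dimensional facilitated exclusion process, in the
symmetric, weakly asymmetric and totally asymmetric regimes. It rests on an exact
quadratic identity between the occupation variables and the indicators of active
particles. From this identity, a telescoping sum gives the Boltzmann--Gibbs
principles of first and second order. We use no mapping to another process, no
spectral gap, no equivalence of ensembles and no multiscale analysis.
\end{abstract}

\maketitle

\section{Introduction}

In the facilitated exclusion process (FEP) of \cite{RPV}, a particle on $\Z$ may
jump to an empty neighboring site only when its other neighboring site is
occupied. At each density $\rho>1/2$ the process has a stationary state $\pi_\rho$
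in which the empty sites are isolated. Erignoux and Zhao \cite{EZ} determined the
density fluctuations in this state. Let $N$ be the spatial scale and $N^\gamma$ the
difference between the right and left jump rates. In the frame that follows the
characteristics, the limit is
\begin{enumerate}[(i)]
\item a solution of the stochastic heat equation, if both rates are of order $N^2$
and $\gamma<3/2$;
\item a solution of the stochastic Burgers equation, if both rates are of order
$N^2$ and $\gamma=3/2$;
\item a white noise that does not move, if the jumps are totally asymmetric and
$\gamma<4/3$.
\end{enumerate}
Their proof maps the FEP to a zero-range process and controls the random change of
coordinates uniformly in time. It then applies the fluctuation theorems for that
process from \cite{G10,GJSe}.

We prove the three statements together, directly on the FEP. Let $h_x$ be the
indicator that site $x$ holds an \emph{active} particle, that is, one with an
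occupied neighbor. The current is linear in the variables $\eta_x$ and $h_x$, so
the problem is to express the fluctuations of $h$ through those of $\eta$. Two
observations do this.
\begin{itemize}
\item In the stationary state, $\eta_xh_{x+1}=\eta_x+\eta_{x+1}-1$. After
centering, this identifies the nonlinear part of $h$ with a multiple of the product
$\bar\eta_x\bar h_{x+1}$. Moreover, $\bar h_{x+1}$ is orthogonal to every function
of the sites $y\leq x$.
\item The increment $h_z-h_{z+1}$ is the symmetric current across the edge
$(z,z+1)$. Inside a time integral, the factor $\bar h_{x+1}$ can therefore be
moved away from $x$ at a small cost. It is $h$ that moves, not a particle, so the
kinetic constraint is no obstacle.
\end{itemize}
Apart from textbook facts on Markov processes, martingales and tightness, we quote
one result: uniqueness in law for the limiting equation \cite{GP}. It says nothing
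about particle systems, and serves only to pass from subsequences to the whole
sequence.

\subsection{Related references}
The function $h$ and its gradient relation come from the work on hydrodynamics of
Blondel, Erignoux, Sasada and Simon \cite{BESS}. The description of $\pi_\rho$ as a
Markov chain is in \cite[Appendix A]{EZ}; see also \cite{AGLS} for the stationary
states. In the symmetric case, \cite{EZ} contains a second proof, based on a sharp
equivalence of ensembles. Zhao \cite{Z} obtains moderate deviations through a
logarithmic Sobolev inequality, and step-like initial data are treated in
\cite{BBS}.

Our general scheme is that of Gon\c calves and Jara \cite{GJ}, with the time
reversal condition of Gubinelli and Jara \cite{GuJ}. The closest method is that of
Gon\c calves, Jara and Simon \cite{GJSi}. They replace the spectral gap by an
explicit decomposition of polynomials and a multiscale argument, for measures that
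are invariant under exchanges of neighboring sites. This was adapted to a
kinetically constrained model in \cite{BGS}, and in \cite{GRS} to measures whose
correlations vanish as $N\to\infty$. The measure $\pi_\rho$ is in neither class,
although it is remarked in \cite{GRS} that the FEP should fit the setting of
\cite{GJSi} up to an equivalence of ensembles. The idea of moving the function
whose gradient is the current, rather than the conserved quantity, appears for a
product measure in work of Jara and Moreno Flores \cite{JM}. Lemma~\ref{lem:fb} is
a Kipnis--Varadhan estimate \cite{KV}, proved by the forward--backward martingale
method of Lyons and Zheng \cite{LZ}. What we add is Lemma~\ref{lem:static} and the
way it is used in place of the equivalence of ensembles and the multiscale
argument.

\subsection{Outline of the paper}
Section~\ref{sec:results} defines the model and states the theorems.
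Section~\ref{sec:active} proves the two Boltzmann--Gibbs principles, and
Section~\ref{sec:proof} deduces the theorems from them. Two routine facts about
$\pi_\rho$ are checked in Appendix~\ref{sec:app}.

\subsection{General notations}
We fix $\rho\in(1/2,1)$ and $T>0$. Times lie in $[0,T]$ unless stated otherwise,
and $C$ denotes constants that depend only on $\rho$ and $T$. Expectations $\E$
refer to the stationary process. For a random variable $X$, we set
$\bar X=X-\E X$ and $\|X\|=\E[X^2]^{1/2}$. We write $X=O(\delta)$ if
$\|X\|\leq C\delta$, uniformly in time. The Schwartz space on $\R$ is $\cS$, its
dual is $\cS'$, and $\|\cdot\|_{H^k}$ is the usual Sobolev norm.

\section{Notation and results}\label{sec:results}

\subsection{Facilitated exclusion process}
For $\eta\in\{0,1\}^\Z$, put
\[
c_x^+=\eta_{x-1}\eta_x(1-\eta_{x+1}),\qquad
c_x^-=(1-\eta_x)\eta_{x+1}\eta_{x+2},
\]
and let $\eta^{x,x+1}$ be $\eta$ with the values at $x$ and $x+1$ exchanged. The
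FEP has generator
\[
\gen f(\eta)=\sum_{x\in\Z}(p_Nc_x^++q_Nc_x^-)\big(f(\eta^{x,x+1})-f(\eta)\big),
\qquad p_N=\sym N^2+N^\gamma,\quad q_N=\sym N^2 .
\]
We assume that either $\sym=1$ and $\gamma\leq3/2$, or $\sym=0$ and $\gamma<4/3$.
The value $\gamma=-\infty$ is allowed, and gives the symmetric process when
$\sym=1$. Set
\[
\kappa_N=p_N+q_N,\qquad a=\frac{2\rho-1}{\rho},\qquad b=1-a=\frac{1-\rho}{\rho}.
\]
Under $\pi_\rho$, the sequence $(\eta_x)_{x\in\Z}$ is the stationary Markov chain
in which a $0$ is always followed by a $1$, and a $1$ is followed by a $1$ with
probability $a$. Its density is $\rho$. Multiplying the transition probabilities
gives the formula that defines $\pi_\rho$ in \cite[Section 2.1]{EZ}. A stationary
two-state chain is reversible, so $\pi_\rho$ is invariant under reflection. The
process $\eta(t)$ starts from $\pi_\rho$, and is then stationary
(Lemma~\ref{lem:reversal}).

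\subsection{Stationary fluctuations field}
The diffusion coefficient, conductivity, compressibility and characteristic
velocity are
\[
D=\frac1{\rho^2},\qquad \sigma=\frac{(2\rho-1)(1-\rho)}{\rho},\qquad
\chi=\frac{\sigma}{D},\qquad v=\sigma'(\rho)=D-2 .
\]
Let $u_x=u_x(t)=x/N-tvN^{\gamma-1}$ be the position of site $x$ in the moving
frame. The fluctuation field is
\[
\cY_t(G)=\frac1{\sqrt N}\sum_{x\in\Z}\bar\eta_x(t)\,G(u_x),\qquad G\in\cS .
\]

\subsection{Stationary fluctuations}
An \emph{$\eps$-mollifier} is a smooth probability density $\theta$ supported in
$[-\eps,\eps]$, where $\eps\leq1$. We write $\theta_u=\theta(\cdot-u)$ and, for an
$\cS'$-valued process $Y$,
\[
A_t^\theta[Y](G)=\int_0^t\!\int_\R Y_r(\theta_u)^2\,G'(u)\,du\,dr .
\]

\begin{definition}\label{def:sol}
Let $\lambda\in\R$. A process $Y$ in $C(\R_+,\cS')$ is a stationary solution of
\begin{equation}\label{eq:SPDE}
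\partial_tY=D\,\partial_u^2Y+\lambda\,\partial_uY^2
+\sqrt{2\sigma}\,\partial_u\dot{\mathcal W}
\end{equation}
if there is a process $B$ in $C(\R_+,\cS')$, with $B_0=0$, such that the following
hold for all $G\in\cS$.
\begin{enumerate}[(a)]
\item For each $t$, $Y_t(G)$ is centered Gaussian with variance
$\chi\|G\|_{L^2}^2$.
\item The process $B(G)$ has zero quadratic variation, in the sense that
$\delta^{-1}\int_0^t(B_{r+\delta}(G)-B_r(G))^2dr\to0$ in probability as
$\delta\to0$. The process
\[
M_t(G)=Y_t(G)-Y_0(G)-D\int_0^tY_r(G'')\,dr-B_t(G)
\]
is a continuous martingale in the filtration of $(Y,B)$, with quadratic variation
$2\sigma t\|G'\|_{L^2}^2$.
\item For every $T>0$, the pair $(Y_{T-t},B_{T-t}-B_T)_{t\leq T}$ satisfies (b) in
its own filtration.
\item For each $t$, $\|B_t(G)+\lambda A_t^\theta[Y](G)\|\to0$ as $\eps\to0$,
uniformly over $\eps$-mollifiers $\theta$.
\end{enumerate}
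\end{definition}

Such a process is an energy solution in the sense of Gubinelli and Perkowski, so
that the following applies.

\begin{theorem}[{\cite[Theorem 2.4 and Remark 2.7]{GP}}]\label{thm:GP}
For each $\lambda\in\R$, any two stationary solutions of \eqref{eq:SPDE} have the
same law.
\end{theorem}

For $\lambda=0$, condition (d) says that $B=0$. Then \eqref{eq:SPDE} is the
stochastic heat equation, and its solution is the stationary Ornstein--Uhlenbeck
process of \cite{HS}. We can now state the results of \cite{EZ}.

\begin{theorem}[Weakly asymmetric case]\label{thm:weak}
Let $\sym=1$. As $N\to\infty$, the field $\cY$ converges in law in
$D([0,T],\cS')$ to the stationary solution of \eqref{eq:SPDE}, where
\begin{enumerate}[i)]
\item $\lambda=0$ if $\gamma<3/2$;
\item $\lambda=-\frac12D'(\rho)=\rho^{-3}$ if $\gamma=3/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Totally asymmetric case]\label{thm:asym}
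Let $\sym=0$ and $\gamma<4/3$. As $N\to\infty$, the field $\cY$ converges in law in
$D([0,T],\cS')$ to the centered Gaussian process with covariance
$\E[Y_t(G)Y_s(H)]=\chi\int_\R GH$.
\end{theorem}

\begin{remark}\upshape
We compare these statements with Theorems 2.2 and 2.3 of \cite{EZ}.
\begin{enumerate}[1.]
\item The limits are continuous in time, so for any finite set of test functions
the convergence holds in the uniform topology.
\item The mollifiers in the $L^2$ energy condition of \cite{EZ} are smooth
probability densities with shrinking supports, so (d) implies that condition. By
(d), $B$ and $M$ are adapted to $Y$, and then (a) and (b) give the martingale
problems of \cite{EZ}.
\item The nonlinear coefficient is printed in \cite{EZ} as $+\frac12D'(\rho)$. For
a drift to the right it is $-\frac12\sigma''(\rho)=-\frac12D'(\rho)$, as the
conservation law $\partial_t\rho+\partial_u\sigma(\rho)=0$ suggests and
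Lemma~\ref{lem:nonlinear} proves. The printed equation is the one solved by $-Y$,
the field of empty sites.
\item The covariance in Theorem~\ref{thm:asym} is the one stated in \cite{EZ}. It
means that $Y_t=Y_0$ for all $t$, so the limit is a fixed white noise and not the
time-integrated noise also mentioned there.
\end{enumerate}
\end{remark}

If $\kappa_N=0$, nothing moves and Theorem~\ref{thm:asym} reduces to
Lemma~\ref{lem:clt}. From now on we assume that $\kappa_N>0$.

\section{Active particles and the Boltzmann--Gibbs principles}\label{sec:active}

\subsection{Static identities}
Let $h_x=\eta_x(\eta_{x-1}+\eta_{x+1}-\eta_{x-1}\eta_{x+1})$. Under $\pi_\rho$, no
two neighboring sites are both empty, so that
\begin{equation}\label{eq:rates}
c_x^+=h_x-\eta_x\eta_{x+1},\qquad c_x^-=h_{x+1}-\eta_x\eta_{x+1},\qquad
\eta_x\eta_{x+1}=\eta_x+\eta_{x+1}-1 .
\end{equation}
In particular, the symmetric current is $j_x:=c_x^+-c_x^-=h_x-h_{x+1}$. Let $\cF_x$
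be the $\sigma$-field generated by $(\eta_y)_{y\leq x}$.

\begin{lemma}\label{lem:static}
Under $\pi_\rho$, we have $\E[h_{x+1}\mid\cF_x]=a$ and
\begin{equation}\label{eq:key}
\bar\eta_x\bar h_{x\pm1}=b\,\bar\eta_x+\bar\eta_{x\pm1}-\rho\,\bar h_{x\pm1}.
\end{equation}
Moreover, for real numbers $g_x$ and $\cF_x$-measurable random variables $\Phi_x$,
\begin{equation}\label{eq:var}
\Big\|\sum_xg_x\bar\eta_x\Big\|^2\leq C\sum_xg_x^2,\qquad
\Big\|\sum_x\Phi_x\bar h_{x+1}\Big\|^2\leq2\sum_x\|\Phi_x\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\eta_x=1$, then $h_{x+1}=\eta_{x+1}$. If $\eta_x=0$, then $\eta_{x+1}=1$ and
$h_{x+1}=\eta_{x+2}$. In both cases $h_{x+1}$ is the state of the chain just after
a $1$, so its conditional mean is $a$.

The first case also gives $\eta_xh_{x+1}=\eta_x\eta_{x+1}=\eta_x+\eta_{x+1}-1$.
Subtracting $a\eta_x$ and using $b\rho=1-\rho$, we get
$\eta_x\bar h_{x+1}=b\bar\eta_x+\bar\eta_{x+1}$. This is \eqref{eq:key} with the
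plus sign, and the minus sign follows by reflection.

Since $\E[\bar\eta_{x+1}\mid\cF_x]=-b\bar\eta_x$, the covariances
$\E[\bar\eta_0\bar\eta_x]=\rho(1-\rho)(-b)^{|x|}$ are summable. This proves the
first bound. Finally, $\Phi_x\bar h_{x+1}$ is $\cF_{x+2}$-measurable and centered
given $\cF_x$. The terms with even $x$ are therefore orthogonal, and so are those
with odd $x$. As $|\bar h_{x+1}|\leq1$, the second bound follows.
\end{proof}

Define the field of active particles and its nonlinear part by
\[
\cZ_t(G)=\frac1{\sqrt N}\sum_x\bar h_x(t)\,G(u_x),\qquad \cR_t=\cZ_t-D\,\cY_t .
\]
Summing the inequality $G(u)^2\leq N\int_IG^2+2\int_I|GG'|$, valid for $u$ in an
interval $I$ of length $1/N$, and then using \eqref{eq:var}, we obtain
\begin{equation}\label{eq:fields}
\frac1N\sum_xG(u_x)^2\leq2\|G\|_{H^1}^2,\qquad
\|\cY_t(G)\|+\|\cZ_t(G)\|\leq C\|G\|_{H^1}.
\end{equation}
Shifting the index of $\bar\eta_x$ or $\bar h_x$ by one in these fields amounts to
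translating $G$ by $1/N$, and so produces an error $O(N^{-1}\|G\|_{H^2})$. Since
$1+b=\rho D$, the identity \eqref{eq:key} becomes
\begin{equation}\label{eq:keyfield}
\frac1{\sqrt N}\sum_xG(u_x)\,\bar\eta_x(t)\bar h_{x\pm1}(t)
=-\rho\,\cR_t(G)+O\big(N^{-1}\|G\|_{H^2}\big).
\end{equation}

\subsection{Dynamic estimates}
Under an integral in $dr$, all functions of the configuration are evaluated at
$\eta(r)$, and $u_x$ means $u_x(r)$.

\begin{lemma}\label{lem:fb}
For $z\in\Z$, let $F_z(r,\eta)$ be a local function, continuous in $r$, that does
not depend on $\eta_z$ or $\eta_{z+1}$. Assume that $\sum_z\sup|F_z|<\infty$. Then
\[
\Big\|\int_s^t\sum_zF_z\,j_z\,dr\Big\|^2
\leq\frac4{\kappa_N}\int_s^t\sum_z\|F_z(r,\cdot)\|^2\,dr .
\]
\end{lemma}

\begin{proof}
By truncation, we may assume that only finitely many $F_z$ are nonzero. Let
$J_z(r)$ be the net number of jumps from $z$ to $z+1$ up to time $r$, and put
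$I=\sum_z\int_s^tF_z\,dJ_z$. As $F_z$ does not jump when $J_z$ does, $I$ is the
same whether $F_z$ is evaluated just before or just after the jumps. Reversing
time changes the sign of every jump and, by Lemma~\ref{lem:reversal}, exchanges
$p_N$ and $q_N$. Hence
\[
m=I-\int_s^t\sum_zF_z\,(p_Nc_z^+-q_Nc_z^-)\,dr,\qquad
m^*=-I-\int_s^t\sum_zF_z\,(q_Nc_z^+-p_Nc_z^-)\,dr
\]
are compensated jump integrals, for the process and for its time reversal
respectively. Distinct edges have no common jumps, so each has second moment at
most $\kappa_N\int_s^t\sum_z\|F_z\|^2dr$. To conclude, note that
$m+m^*=-\kappa_N\int_s^t\sum_zF_zj_z\,dr$.
\end{proof}

\begin{lemma}\label{lem:move}
Fix a sign $\pm$ and an integer $\ell\geq1$. Let $k_r(x,y)$ be deterministic,
continuous in $r$, and zero unless $0<\pm(y-x)\leq\ell$. Assume that
$\sum_{x,y}\sup_r|k_r(x,y)|<\infty$. Then
\[
\Big\|\int_s^t\sum_{x,y}k_r(x,y)\,\bar\eta_x\,(\bar h_y-\bar h_{x\pm1})\,dr\Big\|^2
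\leq C\,\frac{\ell-1}{\kappa_N}\int_s^t\sum_x\Big(\sum_y|k_r(x,y)|\Big)^2dr .
\]
\end{lemma}

\begin{proof}
Take the plus sign. Since $h_{x+1}-h_y=\sum_{x<z<y}j_z$, the integrand equals
$-\sum_zF_zj_z$, where
\[
F_z=\sum_{x<z}\bar\eta_x\sum_{y>z}k_r(x,y).
\]
This function depends only on sites to the left of $z$, and each $x$ contributes
to at most $\ell-1$ values of $z$. Apply Lemma~\ref{lem:fb} and the first bound in
\eqref{eq:var}. For the minus sign, use $h_y-h_{x-1}=\sum_{y\leq z\leq x-2}j_z$ in
the same way.
\end{proof}

\subsection{Boltzmann--Gibbs principles}
Both principles are applications of Lemma~\ref{lem:move}, with different kernels.

\begin{proposition}[First order]\label{prop:BG1}
For $G\in\cS$ and $s<t$,
\[
\Big\|\int_s^t\cR_r(G)\,dr\Big\|
\leq C\|G\|_{H^2}\big(\kappa_N^{-1/4}+N^{-1}\big)(t-s)^{3/4}.
\]
\end{proposition}

\begin{proof}
Put $\tau=t-s$, and take $k_r(x,y)=G(u_x)/(\ell\sqrt N)$ for $0<y-x\leq\ell$. For
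each $y$, the variable $\sum_xk_r(x,y)\bar\eta_x$ is $\cF_{y-1}$-measurable. The
two bounds in \eqref{eq:var} therefore give, at any fixed time,
\[
\Big\|\sum_{x,y}k_r(x,y)\,\bar\eta_x\bar h_y\Big\|^2
\leq C\sum_{x,y}k_r(x,y)^2\leq\frac C\ell\,\|G\|_{H^1}^2 .
\]
Together with Lemma~\ref{lem:move}, this yields
\[
\Big\|\int_s^t\frac1{\sqrt N}\sum_xG(u_x)\,\bar\eta_x\bar h_{x+1}\,dr\Big\|^2
\leq C\|G\|_{H^1}^2\Big(\frac{(\ell-1)\tau}{\kappa_N}+\frac{\tau^2}{\ell}\Big).
\]
For $\ell=\lceil\sqrt{\kappa_N\tau}\,\rceil$, the last factor is at most
$2\tau^{3/2}\kappa_N^{-1/2}$. Now use \eqref{eq:keyfield}.
\end{proof}

\begin{proposition}[Second order]\label{prop:BG2}
Let $\sym=1$. For $G\in\cS$ and every $\eps$-mollifier $\theta$,
\[
\limsup_{N\to\infty}\Big\|\int_0^t\Big\{\rho\sqrt N\,\cR_r(G')
+\int_\R\cY_r(\theta_u)\,\cZ_r(\theta_u)\,G'(u)\,du\Big\}dr\Big\|
\leq C\|G\|_{H^4}\sqrt\eps .
\]
\end{proposition}

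\begin{proof}
Write $g=G'$. The integral in $u$ equals $\sum_{x,y}k_r(x,y)\bar\eta_x\bar h_y$,
where
\[
k_r(x,y)=\frac1N\int_\R g(u)\,\theta(u_x-u)\,\theta(u_y-u)\,du .
\]
This kernel vanishes for $|y-x|>2\eps N$. The Riemann sums
$N^{-1}\sum_{n\in\Z}\theta(u+n/N)$ tend to $1$ uniformly in $u$, and we take $N$
so large that they are at most $2$.

\emph{Diagonal terms.} Since $\eta_xh_x=h_x$, we have
$\bar\eta_x\bar h_x=(1-\rho)\bar h_x-a\bar\eta_x+a(1-\rho)$. Also,
$k_r(x,x)=N^{-1}(g*\theta^2)(u_x)$. By \eqref{eq:fields}, the contribution of
$\bar h_x$ and $\bar\eta_x$ tends to zero in $L^2$. The constant contributes a
Riemann sum of $g*\theta^2$, which also tends to zero because $\int g=0$. Both
limits are uniform in time.

\emph{Off-diagonal terms.} We have $\sum_y|k_r(x,y)|\leq2(|g|*\theta)(u_x)$, and
$|g|*\theta$ has $H^1$ norm at most $\|g\|_{H^1}$. Apply Lemma~\ref{lem:move} with
$\ell=\lceil2\eps N\rceil$ to the terms with $y>x$ and to those with $y<x$. It
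replaces $\bar h_y$ by $\bar h_{x+1}$ and by $\bar h_{x-1}$ respectively. Since
$\kappa_N\geq N^2$, the squared norm of the error in the time integral is at most
\[
C\,\frac{\eps N}{N^2}\,N\|g\|_{H^1}^2=C\eps\|g\|_{H^1}^2 .
\]
We can now sum over $y$:
\[
\sum_{y:\ \pm(y-x)>0}k_r(x,y)=(g*\theta_N^\pm)(u_x),\qquad\text{where}\quad
\theta_N^\pm(u)=\frac{\theta(u)}N\sum_{n\geq1}\theta\Big(u\pm\frac nN\Big).
\]
As $0\leq\theta_N^\pm\leq2\theta$, the functions $g*\theta_N^\pm$ are bounded in
$H^2$. By \eqref{eq:keyfield}, the replaced terms thus add up to
\[
-\rho\sqrt N\,\cR_r(g_N)+O\big(N^{-1/2}\|g\|_{H^2}\big),\qquad
g_N=g*(\theta_N^++\theta_N^-).
\]
It remains to bound $\rho\sqrt N\int_0^t\cR_r(g-g_N)\,dr$. By
Proposition~\ref{prop:BG1}, its norm is at most $C\|g-g_N\|_{H^2}$. Since
$\theta_N^++\theta_N^-\to\theta$ in $L^1(\R)$, this bound converges to
$C\|g-g*\theta\|_{H^2}\leq C\eps\|g\|_{H^3}$.
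\end{proof}

\section{Proof of Theorems \ref{thm:weak} and \ref{thm:asym}}\label{sec:proof}

\subsection{Tightness}\label{sec:tight}
The current across the edge $(x,x+1)$ is
\[
p_Nc_x^+-q_Nc_x^-=\sym N^2(h_x-h_{x+1})+N^\gamma c_x^+,
\]
and $\bar c_x^+=\bar h_x-\bar\eta_x-\bar\eta_{x+1}$ by \eqref{eq:rates}. We sum by
parts and replace the discrete derivatives of $G$ by $G'$ and $G''$, from which
they differ by at most $CN^{-1}\|G\|_{H^4}$ in $H^1$. Using \eqref{eq:fields} and
$N^{\gamma-1}\leq\sqrt N$, we get
\begin{equation}\label{eq:drift}
(\partial_t+\gen)\cY_t(G)=\sym\,\cZ_t(G'')
+N^{\gamma-1}\big(\cZ_t-(2+v)\cY_t\big)(G')+O\big(N^{-1/2}\|G\|_{H^4}\big).
\end{equation}
Since $2+v=D$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\cY_t(G)=\cY_0(G)+\sym D\int_0^t\cY_r(G'')\,dr+B_t^N(G)+M_t^N(G)+e_t^N(G).
\end{equation}
Here $M^N(G)$ is a martingale,
\[
B_t^N(G)=N^{\gamma-1}\int_0^t\cR_r(G')\,dr,
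\]
and $e_t^N(G)$ is the time integral of $\sym\cR_r(G'')$ and of the error in
\eqref{eq:drift}. By Proposition~\ref{prop:BG1},
\begin{equation}\label{eq:incr}
\begin{aligned}
\|B_t^N(G)-B_s^N(G)\|&\leq C\beta_N\|G\|_{H^4}|t-s|^{3/4},\\
\|e_t^N(G)-e_s^N(G)\|&\leq CN^{-1/2}\|G\|_{H^4}|t-s|^{3/4},
\end{aligned}
\end{equation}
where
\[
\beta_N=N^{-1/2}+\begin{cases}N^{\gamma-3/2}&\text{if }\sym=1,\\
N^{3\gamma/4-1}&\text{if }\sym=0.\end{cases}
\]
This explains the thresholds $3/2$ and $4/3$. The sequence $\beta_N$ is bounded,
and it tends to zero unless $\sym=1$ and $\gamma=3/2$.

The martingale has predictable bracket
\[
\langle M^N(G)\rangle_t=\int_0^t\frac1N\sum_x
\big(G(u_{x+1})-G(u_x)\big)^2(p_Nc_x^++q_Nc_x^-)\,dr ,
\]
whose integrand is at most $C\|G\|_{H^2}^2$. By \eqref{eq:rates}, the rates
$c_x^\pm$ are affine in $\eta$ and $h$, with mean $a-2\rho+1=\sigma$. Moreover,
$p_N/N^2$ and $q_N/N^2$ tend to $\sym$. So \eqref{eq:var} shows that the bracket
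converges in $L^2$ to $2\sym\sigma t\|G'\|_{L^2}^2$. The jumps of $M^N(G)$ are at
most $N^{-3/2}\sup|G'|$. These are the two hypotheses of the martingale invariance
principle \cite[Theorem 7.1.4]{EK}. Hence $M^N(G)$ converges in law to a Brownian
motion with variance $2\sym\sigma\|G'\|_{L^2}^2$ per unit time.

The three time integrals in \eqref{eq:dynkin} have increments with second moment
at most $C\|G\|_{H^4}^2|t-s|^{3/2}$, by \eqref{eq:fields} and \eqref{eq:incr}. By
Kolmogorov's criterion they are tight in $C([0,T],\R)$, and in particular
$e^N(G)\to0$ uniformly in probability. Thus $\cY(G)$ and $B^N(G)$ are tight, with
continuous limit points. By Mitoma's theorem \cite[Theorem 4.1]{Mit}, tightness for
each $G\in\cS$ implies tightness in $D([0,T],\cS')$.

As $T$ is arbitrary, every subsequence has a further subsequence along which
$(\cY,B^N)$ converges in law, on every bounded time interval, to a pair $(Y,B)$ of
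processes in $C(\R_+,\cS')$. We fix such a limit point. By Lemma~\ref{lem:clt}, it
satisfies (a). We also note that the bounds above give
\begin{equation}\label{eq:holder}
\|\cY_t(G)-\cY_s(G)\|\leq C\|G\|_{H^4}|t-s|^{1/2}.
\end{equation}

\subsection{The nonlinear term}

\begin{lemma}\label{lem:nonlinear}
Let $\sym=1$ and $\gamma=3/2$. For $G\in\cS$ and every $\eps$-mollifier $\theta$,
\[
\big\|B_t(G)+\rho^{-3}A_t^\theta[Y](G)\big\|\leq C\|G\|_{H^4}\sqrt\eps .
\]
\end{lemma}

\begin{proof}
We first replace $\cZ$ by $D\cY$ in Proposition~\ref{prop:BG2}. Divide $[0,t]$
into $n$ equal intervals $[t_i,t_{i+1}]$, and on each of them freeze
$\cY_r(\theta_u)$ at time $t_i$. By the Cauchy--Schwarz inequality,
\begin{align*}
\E\Big|\int_0^t\cY_r(\theta_u)\cR_r(\theta_u)\,dr\Big|
&\leq\sum_i\|\cY_{t_i}(\theta_u)\|\,
 \Big\|\int_{t_i}^{t_{i+1}}\cR_r(\theta_u)\,dr\Big\|\\
&\quad+\sum_i\int_{t_i}^{t_{i+1}}
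 \|\cY_r(\theta_u)-\cY_{t_i}(\theta_u)\|\,\|\cR_r(\theta_u)\|\,dr\\
&\leq C\|\theta\|_{H^4}^2\big(nN^{-1/2}+n^{-1/2}\big),
\end{align*}
where we used \eqref{eq:fields}, Proposition~\ref{prop:BG1} and
\eqref{eq:holder}. With $n=\lceil N^{1/3}\rceil$, this tends to zero uniformly in
$u$. Integrate against $|G'(u)|\,du$. Proposition~\ref{prop:BG2} then shows that
\[
\rho B_t^N(G)+D\,A_t^\theta[\cY](G)
\]
is the sum of a term that vanishes in $L^1$ and a term whose $L^2$ norm is
asymptotically at most $C\|G\|_{H^4}\sqrt\eps$.

By \eqref{eq:fields}, the map $u\mapsto\cY_r(\theta_u)$ is bounded and Lipschitz
with values in $L^2$, uniformly in $N$ and $r$. The same holds for $Y$, by (a).
The integral over $u$ in $A_t^\theta$ can therefore be approximated in $L^1$ by
finite Riemann sums, uniformly in $N$. It follows that the displayed variable
converges in law, along our subsequence, to $\rho B_t(G)+DA_t^\theta[Y](G)$.
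Fatou's lemma and $D/\rho=\rho^{-3}$ finish the proof.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Here $\sym=0$ and $\beta_N\to0$. Every term on the right of \eqref{eq:dynkin}
vanishes in the limit, except the first. Hence $Y_t=Y_0$ for all $t$, and (a)
determines the law of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Theorem~\ref{thm:GP}, it is enough to check that the limit point $(Y,B)$
satisfies Definition~\ref{def:sol}. We already have (a). Condition (d) is
Lemma~\ref{lem:nonlinear} if $\gamma=3/2$. If $\gamma<3/2$, then $B=0$ by
\eqref{eq:incr}, which is (d) with $\lambda=0$.

For (b), the first bound in \eqref{eq:incr} passes to the limit by Fatou's lemma,
and shows that $B(G)$ has zero quadratic variation. By \eqref{eq:dynkin},
$M^N(G)$ converges to $M(G)$ jointly with $(\cY,B^N)$. The martingales $M^N(G)$
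are bounded in $L^2$, and $(\cY,B^N)$ is adapted to their filtration. So $M(G)$ is
a martingale in the filtration of $(Y,B)$. Its law is that of the Brownian motion
found in Section~\ref{sec:tight}, which gives its quadratic variation.

For (c), apply the same argument to the reversed process. By
Lemma~\ref{lem:reversal}, its current is
\[
q_Nc_x^+-p_Nc_x^-=N^2(h_x-h_{x+1})-N^\gamma c_x^-,\qquad\text{with}\quad
\bar c_x^-=\bar h_{x+1}-\bar\eta_x-\bar\eta_{x+1},
\]
and its frame moves in the opposite direction. Thus \eqref{eq:drift} holds with
$-N^{\gamma-1}$ in place of $N^{\gamma-1}$. This gives \eqref{eq:dynkin} for the
pair $(\cY_{T-t},B^N_{T-t}-B^N_T)$, with a martingale in the reversed filtration
and with the same estimates. The proof of (b) then applies.
\end{proof}

\appendix
\section{Stationary distributions}\label{sec:app}

\subsection{Time reversal}

\begin{lemma}\label{lem:reversal}
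The measure $\pi_\rho$ is invariant. The time reversal of the stationary process
has the generator $\gen^*$ obtained from $\gen$ by exchanging $p_N$ and $q_N$.
\end{lemma}

\begin{proof}
Almost surely, $c_x^+$ and $c_x^-$ are the indicators that
$(\eta_{x-1},\dots,\eta_{x+2})$ equals $1101$ and $1011$ respectively. These words
have the same first and last letters and the same transition weight $ab$. Hence
$\E[c_x^\pm F(\eta^{x,x+1})]=\E[c_x^\mp F(\eta)]$ for every local function $F$. If
$f$ and $g$ depend only on the sites $-n+1,\dots,n$, it follows that
\[
\E[g\,\gen f]-\E[f\,\gen^*g]=(q_N-p_N)\sum_{x=-n}^n\E[fg\,j_x]
=(q_N-p_N)\,\E\big[fg\,(\bar h_{-n}-\bar h_{n+1})\big].
\]
This is zero by the first claim of Lemma~\ref{lem:static} and its mirror image.
The rates are bounded and of finite range, so local functions form a core for both
Feller generators \cite[Theorem I.3.9]{Lig}. The two semigroups are therefore
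adjoint with respect to $\pi_\rho$, which gives both claims.
\end{proof}

\subsection{Compressibility}

\begin{lemma}\label{lem:clt}
For each $t$ and $G\in\cS$, the variable $\cY_t(G)$ converges in law to a centered
Gaussian with variance $\chi\|G\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Under $\pi_\rho$, the variables $w_x=\bar\eta_x+b\bar\eta_{x-1}$ are bounded
martingale differences for $(\cF_x)$, with conditional variances
$ab\,\eta_{x-1}$. Since $\rho(1+b)=1$,
\[
\cY_t(G)=\frac\rho{\sqrt N}\sum_xG(u_x)\,w_x+O\big(N^{-1}\|G\|_{H^2}\big).
\]
The terms on the right are uniformly small. By \eqref{eq:var}, their conditional
variances have a sum that converges in $L^2$ to
$\rho^3ab\|G\|_{L^2}^2=\chi\|G\|_{L^2}^2$. After truncating the tails of the sum,
the martingale central limit theorem \cite[Corollary 3.1]{HH} applies.
\end{proof}

\end{document}
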